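\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Non-Gaussian Large Deviations in the Free Energy of Bethe-Lattice Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the large deviations of the free energy of the $\pm J$ spin glass on a random regular graph are not Gaussian. At every connectivity and every temperature, zero included, a deviation $\Delta f$ of the free energy per spin has probability at most $\exp(-N|\Delta f|^{3/2}/20+o(N))$. The proof controls the moments of the partition function through gauge symmetry and assumes nothing about replica symmetry breaking. It covers a wide class of models, within which the exponent $3/2$ is optimal.
\end{abstract}

\maketitle

Almost all large samples of a disordered system have the same free energy per spin. In the Sherrington-Kirkpatrick (SK) model the exceptional samples are much rarer than a Gaussian law would suggest. There are several reasons to ask whether this remains true when each spin has finitely many neighbours:
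\begin{itemize}
\item Short-range systems have fluctuations of the Gaussian order $\sqrt N$ \cite{WA}, so the question is which feature of mean-field theory produces the anomaly.
\item The answer tests the cavity description of the glassy phase, which is much less explicit at finite connectivity.
\item The same question arises for the optimum of combinatorial problems on random regular graphs.
\end{itemize}

The quantity to control is
\begin{equation}
\Phi_N(n)=-\frac{1}{\beta nN}\ln\overline{Z_J^{\,n}},
\end{equation}
where $Z_J$ is the partition function of the sample $J$ and the bar is the average over samples. A term linear in $n$ in the limit $\Phi(n)$ corresponds to a Gaussian tail.

For the SK model Kondor \cite{Kon} found near the critical temperature that $\Phi(n)-\Phi(0)$ starts at order $n^5$. Parisi and Rizzo \cite{PR08} carried the computation down to zero temperature and obtained a large deviation function proportional to $|\Delta f|^{6/5}$. They left open the extension to Bethe lattices.

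The SK prediction is now a theorem. Talagrand \cite{Tal} established the variational formula for $\Phi(n)$. Chen, Guionnet, Ko, Lacroix-A-Chez-Toine and Mourrat \cite{CGKLM} showed that the rate function of the ground state is quadratic at its minimum only in an external field. Aronow and Lopatto \cite{AL} proved two-sided bounds with exponent $6/5$, and Pei \cite{Pei} identified the constant at positive temperature. All these proofs rest on the Parisi formula.

Much less is known on the Bethe lattice. Bouchaud, Krzakala and Martin \cite{BKM} observed numerically that the fluctuations are anomalous for couplings $\pm J$ but not for Gaussian couplings. Parisi and Rizzo \cite{PR10} explained this by a replica computation. Assuming that the solution does not fluctuate from site to site, they found that $\Phi(n)$ has no linear term for $\pm J$ couplings. An expansion near the critical temperature gave them $n^5$ again. To our knowledge, the best rigorous estimate for small deviations of order $N$ in the glassy phase has been the Gaussian martingale bound \cite{Wor}.

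In this letter we prove that the linear term is absent at every connectivity and temperature, with a bound that depends on neither. The bound holds for every model with the same symmetries, and we exhibit one for which its exponent is exact. For Ising spins we do not reach the predicted exponent $6/5$.

We first fix the model. Take a uniformly random simple graph on $N$ sites, all of degree $d\ge3$, with independent uniform signs $J_{ij}=\pm1$ on its edges. The Hamiltonian is
\begin{equation}
H=-\frac1{\sqrt d}\sum_{(ij)}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i=\pm1 .
\end{equation}
Put $X=\beta^{-1}\ln Z_J$, or $X=-\min H$ at zero temperature, so that the free energy per spin is $f=-X/N$. Viewed as a function of a signed multigraph of degree at most $d$, $X$ has three properties:
\begin{enumerate}
\item[(i)] it does not depend on the labelling of the sites;
\item[(ii)] it is invariant under the gauge transformations $J_{ij}\to\sigma_i\sigma_jJ_{ij}$;
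\item[(iii)] deleting an edge changes it by at most $1/\sqrt d$.
\end{enumerate}
We call any function with these properties \emph{admissible}. The same construction with unit vector spins, or with quantum spins in a transverse field, is admissible. So are the maximum cut, the minimum bisection and the independence number, each divided by $\sqrt d$.

Define
\begin{equation}
\psi_N(s)=\frac1N\ln\overline{e^{s(X-\overline X)}},\qquad
\Delta\Sigma(\Delta f)=\limsup_{N\to\infty}\frac1N\ln \mathrm{Prob}\Big(\frac{f-\overline f}{\Delta f}\ge1\Big).
\end{equation}
The second quantity is the sample complexity of \cite{PR08}, written for tails so that no limit has to be assumed. A sequence of graphs is \emph{locally tree-like} if, for each $R$, the ball of radius $R$ contains no cycle at all but $o(N)$ sites.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $d\ge3$, every sequence of admissible functions and every real $s$,}
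\begin{equation}\label{main}
\limsup_{N\to\infty}\psi_N(s)\le52\,|s|^3 .
\end{equation}
\emph{The same bound holds when only the signs are random, on any locally tree-like sequence of graphs of degree at most $d$.}
\medskip

Since $\Phi_N(n)=\overline f-\psi_N(s)/s$ with $s=\beta n$, the theorem and Markov's inequality at $|s|=\sqrt{|\Delta f|/156}$ give
\begin{equation}\label{tail}
\limsup_{N\to\infty}|\Phi_N(n)-\overline f|\le52(\beta n)^2,\qquad
\Delta\Sigma(\Delta f)\le-\frac{|\Delta f|^{3/2}}{20}.
\end{equation}
These hold for both signs of $n$ and $\Delta f$.

The exponent cannot be improved within the admissible class. Consider the ground state of the soft-spin glass
\begin{equation}\label{soft}
X_*=\frac1{\sqrt d}\max_{\phi\in[-1,1]^N}\Big[\sum_{(ij)}J_{ij}\phi_i\phi_j-\sqrt{d-1}\sum_i\phi_i^2\Big],
\end{equation}
which is admissible.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $d\ge3$ there is $C$ such that, for all small $\Delta>0$,}
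\[
\liminf_{N\to\infty}\frac1N\ln\mathrm{Prob}\big(X_*\ge\overline{X_*}+N\Delta\big)\ge-C\big[\Delta\ln(1/\Delta)\big]^{3/2}.
\]
\medskip

Theorem 2 is proved in Appendix A. In Appendix B we check that, at positive temperature, the Gaussian term returns as soon as the strengths of the couplings fluctuate. For bounded symmetric couplings this completes the dichotomy predicted in \cite{PR10}.

We now prove Theorem 1, beginning with a reduction to an entropy bound. Attach $d$ half-edges to each site, $h=Nd$ in all, and pair them by a uniform perfect matching $\omega$. Reveal the edges and their signs one at a time. Two outcomes of a step can be coupled so that the final samples differ in at most two edges. Each of the $h/2$ martingale increments of $X$ therefore ranges over an interval of length $4/\sqrt d$, and Hoeffding's lemma gives
\begin{equation}\label{azuma}
0\le\psi_N(s)\le s^2 .
\end{equation}
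The same is true on a fixed graph. This proves (\ref{main}) for $|s|\ge1/40$.

The multigraph $\omega$ is simple with probability bounded away from zero, and it is then uniform \cite{Wor}. Conditioning on simplicity multiplies exponential moments by at most a constant and, by (\ref{azuma}), moves $\overline X$ by $O(\sqrt N)$. We may therefore work with matchings.

Let $K(s)$ be the relative entropy of the law tilted by $e^{sX}$ with respect to the original law. As in Herbst's argument \cite{Led},
\[
K(s)/N=s\psi_N'(s)-\psi_N(s),\qquad \frac{d}{ds}\frac{\psi_N(s)}s=\frac{K(s)}{Ns^2}.
\]
Convexity and (\ref{azuma}) give $K(s)/N\le\psi_N(2s)-2\psi_N(s)\le4s^2$. By Fatou's lemma it is enough to prove
\begin{equation}\label{goal}
\limsup_{N\to\infty}K(s)/N\le104\,|s|^3\qquad(0<|s|\le1/40).
\end{equation}

We estimate the entropy by following its decay under random resampling of the disorder, in the manner of Bakry and \'Emery \cite{BE,CDP}. The signs and the graph fit one scheme. A finite group acts transitively on a finite set with uniform measure $\mu$. The group is generated by a set $\mathcal T$ of involutions that is closed under conjugation. For the signs, $\mathcal T$ consists of the flips of single edges; for the graph, it consists of the transpositions of half-edges. Write
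\[
D_\tau u=u\circ\tau-u,\qquad L=\kappa\sum_{\tau\in\mathcal T}D_\tau ,
\]
with a rate $\kappa>0$. The operator $L$ is symmetric and commutes with the group action.

Let $p$ be a probability density with $|D_\tau\ln p|\le\epsilon$ for all $\tau$, and let it evolve by $\dot p=Lp$. The evolution preserves the inequalities $p\circ\tau\le e^\epsilon p$, and it preserves every symmetry of $p$ that belongs to the group. At each time put
\[
\nu=p\mu,\qquad u_\tau=D_\tau\ln p,\qquad \varphi(z)=e^z-1-z .
\]
Since $\nu[e^{u_\tau}]=1$, the entropy $\mu[p\ln p]$ decreases at the rate
\[
I=-\kappa\sum_\tau\nu[u_\tau]=\kappa\sum_\tau\nu[\varphi(u_\tau)].
\]
The function $p\circ\tau=pe^{u_\tau}$ solves the same equation as $p$. Hence
\[
\frac d{dt}\nu[u_\tau]=\mu[pLu_\tau]+\mu[pe^{u_\tau}Le^{-u_\tau}]
=\kappa\sum_{\tau'}\nu[\varphi(-D_{\tau'}u_\tau)] .
\]
Introduce
\[
\mathcal A=\kappa\sum_\tau\nu[u_\tau^2],\qquad
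\mathcal B=\kappa^2\sum_{\tau,\tau'}\nu[(D_{\tau'}u_\tau)^2],\qquad
U=\kappa|\mathcal T|\epsilon^2 .
\]
From $e^{-|z|}z^2/2\le\varphi(z)\le e^{|z|}z^2/2$ we obtain
\[
I\le\tfrac12e^\epsilon\mathcal A\le\tfrac12e^\epsilon U,\qquad -\dot I\ge\tfrac12e^{-2\epsilon}\mathcal B .
\]

Suppose that at all times
\begin{equation}\label{hyp}
\mathcal B\ge\lambda(\mathcal A-bU),\qquad \mathcal B\ge\lambda_0\mathcal A,
\end{equation}
with $\lambda,\lambda_0>0$ and $b\ge0$. Gronwall's inequality gives
\[
I(t)\le\tfrac12e^\epsilon U\min\big\{b+\exp(-e^{-3\epsilon}\lambda t),\ \exp(-e^{-3\epsilon}\lambda_0t)\big\}.
\]
The entropy tends to zero as $t\to\infty$. Integrating, and using $\min(b,y)\le\sqrt{by}$, we find for the initial density
\begin{equation}\label{ent}
\mu[p\ln p]\le\frac{e^{4\epsilon}}2\,U\Big(\frac1\lambda+\frac{2\sqrt b}{\lambda_0}\Big).
\end{equation}
A constant $\lambda$ would only reproduce the Gaussian bound. We shall show that $\lambda$ can be taken of order $1/\eta$, where
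\[
\eta=\epsilon\sqrt d\le1/10 .
\]

The gain comes from gauge symmetry. A gauge-invariant function that depends on one edge at a site must also depend on the other edges at that site, so dependence propagates along a tree. For the untilted disorder this fact underlies the results on chaos of Chatterjee \cite{Cha} and of Chen, Kim and Sen \cite{CKS}. The new point is that under the tilt at most a fraction $\eta$ of the dependence is lost in each generation.

Consider a tree with a root edge $e_0$ and $R$ further generations of edges. The lower end of each edge of generation $r<R$ is an \emph{internal} site, with at most $d-1$ child edges. Give each edge a variable $z_e=\pm1$, and let $D_e$ be the difference operator for its flip. Let $\nu=p\mu$ be a law on these variables with $|D_e\ln p|\le\epsilon$. Assume that $p$ is invariant under flipping all the edges at any internal site. We claim that $u=D_{e_0}\ln p$ satisfies
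\begin{equation}\label{tree}
\sum_e\nu[(D_eu)^2]\ge4\ell_R\,\nu[u^2],\qquad \ell_R=\sum_{r=0}^R(1-\eta)^r .
\end{equation}

To prove this, fix an internal site with parent edge $e$ and child edges $c$, and condition on all the other variables. Flips commute, so $u$ has the same invariance as $p$. Both are therefore functions of the products $z_ez_c$. Work on the cube of these products, with $p$ the conditional density and $\|\cdot\|$ the norm of $L^2(\mu)$. Put
\[
w=\sqrt p\,(u-a),\qquad\gamma=e^{\epsilon/2}-1,
\]
where the constant $a$ is chosen so that $\mu[w]=0$. (Conjugation by $\sqrt p$ is a standard device for perturbing a Poincar\'e inequality; compare \cite{AS}.) We have
\[
D_cw=\sqrt{p\circ c}\;D_cu+(u-a)D_c\sqrt p .
\]
The first term has squared norm $\nu[(D_cu)^2]$, because $(D_cu)^2$ is unchanged by the flip of $c$. The second is at most $\gamma|w|$ in absolute value. The Poincar\'e inequality on the uniform cube, $4\|w\|^2\le\sum_c\|D_cw\|^2$, then gives
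\[
\big(2-\gamma\sqrt{d-1}\big)\|w\|\le\Big(\sum_c\nu[(D_cu)^2]\Big)^{1/2}.
\]
On the other hand, flipping $e$ changes $p$ by at most a factor $e^\epsilon$, so
\[
\nu[(D_eu)^2]^{1/2}\le(1+e^{\epsilon/2})\|w\|=(2+\gamma)\|w\| .
\]
Since $\gamma\le\epsilon/\sqrt2$ and $1+\sqrt{d-1}\le\sqrt{2d}$,
\[
\Big(\frac{2-\gamma\sqrt{d-1}}{2+\gamma}\Big)^2\ge1-\gamma\big(1+\sqrt{d-1}\big)\ge1-\eta .
\]
Removing the conditioning, we obtain
\begin{equation}\label{flow}
\sum_c\nu[(D_cu)^2]\ge(1-\eta)\,\nu[(D_eu)^2].
\end{equation}
At the root $D_{e_0}u=-2u$. By (\ref{flow}), generation $r$ contributes at least $4(1-\eta)^r\nu[u^2]$ to the sum in (\ref{tree}). This proves the claim.

We apply (\ref{tree}) first to the signs on a fixed graph. Take $p\propto e^{sX}$ and $\kappa=1$. Then $\eta=2|s|$ by (iii), and $U\le N\eta^2/2$. By (ii), $p$ is gauge invariant at all times. The terms $\tau'=\tau$ in $\mathcal B$ give $\lambda_0=4$.

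Call an edge good if the ball of radius $R+1$ around one of its ends contains no cycle. For a good edge, condition on the signs outside the tree that descends from that end, and apply (\ref{tree}). Thus (\ref{hyp}) holds with $\lambda=4\ell_R$ and with $b$ the fraction of bad edges. On a locally tree-like sequence $U\sqrt b=o(N)$. Let $N\to\infty$ in (\ref{ent}), and then $R\to\infty$, so that $\ell_R\to1/\eta$. The result is
\begin{equation}\label{signs}
\limsup_{N\to\infty}\frac{K_{\rm signs}}N\le\frac{e^{4\epsilon}}{16}\,\eta^3\le0.08\,(2|s|)^3 .
\end{equation}
This proves (\ref{goal}), and hence Theorem 1, for fixed graphs.

We turn to the randomness of the graph. The tilted law of $\omega$ has a density $p(\omega)$ proportional to the average of $e^{sX}$ over the signs. Take $\kappa=1/h$. A transposition of half-edges changes at most two edges, so now $\eta=4|s|$, and again $U\le N\eta^2/2$. By (i), at all times $p$ depends only on the isomorphism class of the multigraph.

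Short cycles remain rare under $\nu$. Condition on $m$ edges of $\omega$ and take an unmatched half-edge $x$. The transposition $(y\,y')$ maps the matchings that pair $x$ with $y$ onto those that pair it with $y'$. Each possible partner of $x$ therefore has probability at most $e^\epsilon/(h-2m-1)$. It follows that an exploration of bounded size meets a previously visited site with probability $O(1/N)$, uniformly in time. Here and below the constants in $O(\cdot)$ may depend on $d$ and $R$.

The graph has no gauge variables of its own. We create them by switching the edges of two distant trees in pairs, a form of local resampling \cite{BHY}. Fix $\tau=(x\,x')$ and put $x_\emptyset=x$. For a word $\alpha$ in the letters $1,\dots,d-1$, let $\bar x_\alpha$ be the partner of $x_\alpha$, and let $v_\alpha$ be the site of $\bar x_\alpha$. Let $x_{\alpha1},\dots,x_{\alpha(d-1)}$ be the other half-edges of $v_\alpha$, in increasing order of their labels. Define $x'_\alpha,\bar x'_\alpha,v'_\alpha$ in the same way starting from $x'$.

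Call $\omega$ good for $\tau$ if the sites of $x$ and $x'$ and all the $v_\alpha,v'_\alpha$ with $|\alpha|\le R$ are distinct. Averaged over $\tau$, the $\nu$-probability of the bad event is $O(1/N)$.

For good $\omega$ the transpositions $\tau_\alpha=(x_\alpha\,x'_\alpha)$, $|\alpha|\le R$, are disjoint. Each one switches between the two ways of matching $\{x_\alpha,x'_\alpha\}$ with $\{\bar x_\alpha,\bar x'_\alpha\}$, and changes no other edge. The orbit of $\omega$ under these transpositions is thus a cube with one variable for each word. By induction on $|\alpha|$, every matching in the cube is good and defines the same unordered pairs $\{x_\alpha,x'_\alpha\}$. The cubes therefore partition the good set.

On a cube, $\tau_\alpha$ acts in the same way as $(\bar x_\alpha\,\bar x'_\alpha)$. For $|\alpha|<R$, the product $\tau_\alpha\tau_{\alpha1}\cdots\tau_{\alpha(d-1)}$ hence acts by exchanging the sites $v_\alpha$ and $v'_\alpha$. This exchange leaves $p$ unchanged, which is exactly the invariance required in (\ref{tree}). Summing (\ref{tree}) over the cubes, with $u=u_\tau$, gives
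\begin{equation}\label{cube}
\nu\Big[1_{\rm good}\sum_{|\alpha|\le R}(D_{\tau_\alpha}u)^2\Big]\ge4\ell_R\,\nu[1_{\rm good}\,u^2].
\end{equation}

The left side involves only a few special transpositions, and we must compare it with the full sum in $\mathcal B$. Let $z$ be any of the $h-O(1)$ half-edges outside the sites listed in the definition of a good matching. Then
\begin{equation}\label{three}
\tau_\alpha=(x_\alpha\,z)(x'_\alpha\,z)(x_\alpha\,z).
\end{equation}
Call the three factors $\rho_0,\rho_1,\rho_2$ in order of application, and put $\omega_0=\omega$ and $\omega_{m+1}=\rho_m\omega_m$. We have
\[
\nu(\omega)\,(D_{\tau_\alpha}u(\omega))^2\le3e^{2\epsilon}\sum_{m=0}^2\nu(\omega_m)\,(D_{\rho_m}u(\omega_m))^2 .
\]

For each $m$, the map $(\omega,\alpha,z)\mapsto(\omega_m,\rho_m)$ is at most two-to-one. Indeed, the three steps do not change the tree edges of generations below $|\alpha|$. So in $\omega_m$ the word $\alpha$ is still the unique shortest word leading from $x$ to $x_\alpha$, and likewise from $x'$ to $x'_\alpha$. Once we specify which of the two entries of $\rho_m$ is $z$, the other entry determines $\alpha$. This in turn determines $x_\alpha$, $x'_\alpha$ and $\omega$. Summing over $\omega$, $\alpha$ and $z$ and using (\ref{cube}), we find
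\[
18e^{2\epsilon}\sum_{\tau'}\nu[(D_{\tau'}u)^2]\ge4\ell_R\,(h-O(1))\,\nu[1_{\rm good}\,u^2].
\]
This is the first condition in (\ref{hyp}), with
\[
\lambda=\tfrac29e^{-2\epsilon}\ell_R\,(1-O(1/N)),\qquad b=O(1/N).
\]

For the second condition use (\ref{three}) with $\alpha=\emptyset$, for every $\omega$ and every $z\ne x,x'$. The corresponding maps are one-to-one and $D_\tau u=-2u$, so
\[
9e^{2\epsilon}\sum_{\tau'}\nu[(D_{\tau'}u)^2]\ge4(h-2)\,\nu[u^2].
\]
We may take $\lambda_0=1/10$. Letting $N\to\infty$ and then $R\to\infty$ in (\ref{ent}) gives
\begin{equation}\label{graph}
\limsup_{N\to\infty}\frac{K_{\rm graph}}N\le\frac98e^{6\epsilon}\eta^3\le1.6\,(4|s|)^3 .
\end{equation}

By the chain rule, $K(s)$ is $K_{\rm graph}$ plus the average of $K_{\rm signs}$ over the tilted law of $\omega$. Under that law the mean fraction of bad edges is $O(1/N)$, so the term $\sqrt b$ in (\ref{ent}) has vanishing average. Thus (\ref{signs}) also holds for the averaged entropy. Adding (\ref{signs}) and (\ref{graph}) gives (\ref{goal}), and Theorem 1 is proved.

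The absence of a Gaussian term in the large deviations therefore needs neither infinite connectivity nor a Parisi formula. It follows from gauge symmetry and from the fact that all samples look alike locally. These properties force a tail exponent of at most $3/2$ at every connectivity and temperature, and by Theorem 2 they force nothing more. A proof of the exponent $6/5$ on the Bethe lattice will have to use the Ising spins themselves. One possible route is to show that their nonlinear response adds a positive term to the right side of (\ref{flow}). We leave this open.

\appendix

\section{Lower Bound for the Soft-Spin Model}

We use the following theorem of Mohanty, O'Donnell and Paredes \cite{MOP}. Fix $d\geq3$, and suppose that in a $d$-regular graph on $N$ sites every ball of radius $r\gg(\ln\ln N)^2$ contains at most one cycle. Then, with probability tending to one, the randomly signed adjacency matrix has norm at most $2\sqrt{d-1}+o(1)$.

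With probability tending to one, a random regular graph has this property for $r=\lfloor\frac15\log_{d-1}N\rfloor$ \cite{LS}, and it is locally tree-like. Since $0\le X_*\le N\sqrt d/2$, it follows from (\ref{soft}) that $\overline{X_*}=o(N)$. It remains to bound $\mathrm{Prob}(X_*\ge2N\Delta)$ from below on an arbitrary locally tree-like sequence of $d$-regular graphs. Constants in this appendix may depend on $d$.

Put $k=d-1$ and $k\theta^2=1+\delta$, with $\theta>0$ and $0<\delta\le1/4$, so that $\theta^2\le5/8$. Draw uniform spins $\sigma_i$ and independent signs $\xi_{ij}$ of mean $\theta$. Let $\pi$ be the law of
\[
J_{ij}=\sigma_i\sigma_j\xi_{ij}.
\]
This is a planted model just above the Kesten-Stigum threshold \cite{KS}. We show that it costs an entropy $O(N\delta^3)$ and makes $X_*$ at least of order $N\delta^2/\ln(1/\delta)$.

We begin with the entropy $K_\pi$ of $\pi$ relative to $\mu$. Reveal the couplings at independent uniform times in $[0,1]$. A sign of mean $m$ has relative entropy at most $m^2$, so the chain rule gives
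\[
K_\pi\le\sum_{(ij)}\int_0^1\E\,\hat J_{ij}(t)^2\,dt .
\]
Here $\hat J_{ij}(t)$ is the conditional mean of $J_{ij}$ given the other couplings revealed by time $t$.

On a $k$-ary tree, let $m_r$ be the conditional mean of the root spin given the revealed couplings and the spins of generation $r$. Put
\[
q_r=\E m_r^2,\qquad \Gamma_r=\E[m_r\artanh m_r].
\]
Both decrease in $r$ by Jensen's inequality; call their limits $q$ and $\Gamma$. If the neighbourhood of $(ij)$ is a tree, reveal in addition the spins at depth $r$ on both sides. This can only increase the second moment, and it makes the two sides independent. Hence $\E\hat J_{ij}(t)^2\le q_r^2$.

The field $\artanh m_{r+1}$ is the sum of $J_c\artanh(\theta m_{r,c})$ over the revealed child edges $c$. Multiplying by the root spin and averaging gives the recursion for the symmetrized entropy used in \cite{KF}:
\[
\Gamma_{r+1}=kt\,\E[\theta m_r\artanh(\theta m_r)].
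\]
The power series of $\artanh$ gives two bounds:
\[
\theta m\artanh(\theta m)\le\theta^2\big[m\artanh m-\tfrac13(1-\theta^2)m^4\big],\qquad
m\artanh(\theta m)\le m^2\artanh\theta .
\]
Since $1-\theta^2\ge3/8$ and $k\theta\artanh\theta\le2$, they imply
\[
\Gamma\le t(1+\delta)\big(\Gamma-q^2/8\big),\qquad q\le\Gamma\le2q .
\]
Thus $q=0$ for $t<1/(1+\delta)$. For larger $t$ we get $q^2/8\le\delta\Gamma$, and so $q\le16\delta$. These larger times form an interval of length at most $\delta$. Therefore
\begin{equation}\label{cost}
\limsup_{N\to\infty}K_\pi/N\le128\,d\,\delta^3 .
\end{equation}

We next construct a test configuration. By gauge invariance we may replace $J$ by $\xi$. On the infinite $d$-regular tree define
\[
W^{(0)}_{i\to j}=1,\qquad
W^{(r+1)}_{i\to j}=\frac1{k\theta}\sum_{l\sim i,\;l\ne j}\xi_{il}W^{(r)}_{l\to i}.
\]
This is the Kesten-Stigum martingale. As in \cite{PRo}, it has Gaussian exponential moments:
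\[
\E e^{zW^{(r)}}\le\exp\big(z+z^2/2\delta\big).
\]
Indeed, this bound and Hoeffding's lemma give
\[
\E e^{z\xi W^{(r)}}\le\exp\Big(\theta z+\frac{1+\delta}{2\delta}z^2\Big),
\]
and the induction closes because $k\theta^2=1+\delta$. The martingale therefore converges in $L^2$ to a limit $W$ that obeys the same recursion and the same bound.

Put $y_i=\sum_{l\sim i}\xi_{il}W_{l\to i}$. The recursion gives
\[
\sum_{j\sim i}\xi_{ij}y_j=(k\theta+1/\theta)\,y_i,\qquad
\Var y_i=\frac{d(1+\delta)(1-\theta^2)}\delta\ge\frac1\delta .
\]
Moreover $\E e^{z(y_i-d\theta)}\le e^{dz^2/\delta}$.

The value per site of the bracket in (\ref{soft}) is
\[
Q(y)=\frac d2\,\E[\xi_{ij}y_iy_j]-\sqrt k\,\E y_i^2
=\frac{(\sqrt{1+\delta}-1)^2}{2\theta}\,\E y_i^2\ge\frac{\delta^2}{10}\,\E y_i^2 .
\]
Let $\hat y$ be $y$ clipped to $[-Y,Y]$, with $Y^2=C_1\ln(1/\delta)/\delta$. For $C_1$ large, the exponential moment bound gives $\E(y_i-\hat y_i)^2\le\delta^5\le\delta^6\,\E y_i^2$. By the Cauchy-Schwarz inequality,
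\[
|Q(y)-Q(\hat y)|\le2d\,\delta^3\,\E y_i^2 .
\]
For small $\delta$ we conclude that
\[
Q(\hat y/Y)\ge\frac{\delta}{20Y^2}=\frac{\delta^2}{20C_1\ln(1/\delta)} .
\]

Replace $\hat y_i/Y$ by its conditional mean given the $\xi$'s in a large ball around $i$. The values stay in $[-1,1]$, and $Q$ changes by as little as we wish. On the finite graph use this rule for $\phi_i$ wherever the ball is a tree, and set $\phi_i=0$ elsewhere. This bounds the mean of $X_*$ under $\pi$ from below. Since $X_*$ has bounded differences in the independent variables $\xi$, it concentrates around that mean. Hence, for some $c>0$, the event
\[
\mathcal E=\{X_*\ge cN\delta^2/\ln(1/\delta)\}
\]
has $\pi(\mathcal E)\to1$.

The entropy inequality $\ln\mu(\mathcal E)\ge-(K_\pi+\ln2)/\pi(\mathcal E)$ and (\ref{cost}) now give
\[
\liminf_{N\to\infty}N^{-1}\ln\mu(\mathcal E)\ge-128\,d\,\delta^3 .
\]
Choose $\delta^2=(2/c)\,\Delta\ln(1/\Delta)$. For small $\Delta$ the event $\mathcal E$ implies $X_*\ge2N\Delta$, and Theorem 2 follows.

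\section{Couplings of Random Strength}

Let $0<\beta<\infty$, and let the couplings of the Ising model be independent, symmetric and bounded by $1$, with $V=\Var(J^2)>0$. We show that $\psi_N(s)\ge cs^2$ for small $|s|$, with $c>0$ independent of $N$. The argument is a change of measure in the spirit of \cite{WA}.

Let $g$ be the correlation $\langle\sigma_i\sigma_j\rangle$ in the system with the edge $(ij)$ removed. It satisfies $|g|\le\tanh(\beta\sqrt d)$. Averaged over the sign of $J_{ij}$, restoring the edge adds to $X$ the amount
\[
\frac1{2\beta}\ln\big[1+(1-g^2)\sinh^2(\beta J_{ij}/\sqrt d)\big].
\]
The derivative of this expression with respect to $J_{ij}^2$ is at least some $c_0(\beta,d)>0$.

Multiply the law of every coupling by $1+a(J^2-\overline{J^2})$, with $a=c_0s/2$ and $|a|\le1/2$. The relative entropy is at most $a^2V$ per edge. Changing the laws one at a time, we see that each change raises $s\overline X$ by at least $c_0asV$, because the covariance of two increasing functions of $J^2$ is nonnegative. The Gibbs variational principle then gives
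\[
\psi_N(s)\ge\frac d2\,V\,(c_0as-a^2)=\frac{d\,c_0^2V}8\,s^2 .
\]
The argument for (\ref{azuma}) gives an upper bound of the same order as $N\to\infty$. So, for bounded symmetric couplings at positive temperature, $\Phi_N(n)-\overline f$ is of order $n$ in the thermodynamic limit if and only if $|J|$ is not constant.

\end{document}
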